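\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}{\check H^1}

\title[Products of circle-like continua]{Connected Neighbourhoods in Products of Circle-like Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A product of continua has the fupcon property of Bellamy and \L ysko if every subcontinuum that projects onto each factor has arbitrarily small connected open neighbourhoods. We determine exactly which products of two arc-like or circle-like continua have this property. Beyond the property of Kelley and a coprimality condition on \v Cech cohomology there is a single further obstruction, which is seen in the infinite cyclic covers of the factors. It follows that the product of the pseudo-circle with an arc or a pseudo-arc has the property, while the square of the pseudo-circle does not. This answers three questions of Boro\'nski, Prier and Smith. We also decide the property for the product of any solenoid with any one-dimensional minimal set of a flow.
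\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Cartesian products of \emph{continua}, that is, of compact connected metric spaces. A subcontinuum of a product has \emph{full projections} if it maps onto every factor. The product has the \emph{fupcon property} if every subcontinuum with full projections has arbitrarily small connected open neighbourhoods. This is automatic for locally connected factors, but Bellamy and \L ysko \cite{BL} found that it also holds for products of Knaster continua and for products of pseudo-arcs. It fails for the square of a solenoid.

We give a complete criterion for the property when there are two factors, each arc-like or circle-like. The motivating case is the pseudo-circle $\Psi$. Boro\'nski, Prier and Smith \cite[Questions 5--7]{BPS} asked whether the product of $\Psi$ with an arc, with a pseudo-arc, or with itself has the fupcon property. These are (Q3)--(Q5) in the list of open problems of Boro\'nski, Illanes and M\'arquez \cite{BIM}, where (Q6) asks about products of matchbox manifolds.

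Two lines of earlier work are close to ours. The first concerns the property of Kelley, which Illanes \cite{I} showed to be necessary for each factor. Illanes, Mart\'inez-Montejano and Villarreal \cite{IMV} established the fupcon property for an arc-like Kelley continuum times an arc, for a solenoid times a Knaster continuum, and for products of homogeneous continua with the fixed point property. The case of two arc-like Kelley continua is Question 12 of \cite{BL}. We understand that Illanes has since settled it, and we claim no priority for that case.

The second concerns solenoids. It is shown in \cite{BIM} that a product of $m_i$-adic solenoids has the property when the $m_i$ are pairwise coprime. One might then expect cohomology to decide the matter for all circle-like Kelley continua. It does not: the pseudo-circle has the cohomology of the circle, and yet its square fails.

\begin{center}
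$*$
\end{center}

\medskip
To give a continuum $M$ a small connected neighbourhood, we must join each point near $M$ to $M$ by a continuum that stays near $M$. In Section \ref{follow} we prove a form of the mountain climbing theorem in which the climbers start part of the way up. With it, a nearby point can follow $M$ until it differs from a point of $M$ in only one coordinate. This is enough when one factor is arc-like.

Section \ref{obstruct} gives the obstructions. We call two circle-like continua \emph{coprime} if non-zero first cohomology classes on them have only finitely many common divisors. We call a circle-like continuum \emph{two-sided} if, from every point of its infinite cyclic cover, there are continua reaching arbitrarily far in each direction. In Section \ref{criterion} we show that no other obstructions occur. Our results can be collected as follows.

\begin{theorem}\leavevmode
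\begin{enumerate}
\item Let each of $X$ and $Y$ be arc-like or circle-like. Then $X\times Y$ has the fupcon property if and only if both are Kelley and either one of them is arc-like, or they are coprime and one of them is two-sided, Theorem \ref{main}.
\item Any finite product of arc-like Kelley continua with one further Kelley continuum whose proper subcontinua are arc-like has the fupcon property, Theorem \ref{arclike}.
\item The product of $\Psi$ with an arc or a pseudo-arc has the fupcon property, and $\Psi\times\Psi$ does not, Corollary \ref{pseudo}.
\item The product of a solenoid $\Sigma$ and a one-dimensional minimal set $Y$ of a flow has the fupcon property if and only if no solenoid is both a quotient group of $\Sigma$ and a continuous image of $Y$, Theorem \ref{flows}.
\end{enumerate}
\end{theorem}

The last two parts are proved in Section \ref{applications}. Part (4) is only a partial answer to (Q6).

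\section{Background}\label{back}

Here we fix notation and record the standard facts we use. A general reference is \cite{N}.

\subsection{Continua.}
Factors of products have more than one point, while subcontinua may be points. Products carry the maximum metric, and compact sets are compared in the Hausdorff metric. We embed each factor in a Hilbert cube, and write $X(\zeta)$ for the open $\zeta$-neighbourhood of a continuum $X$ in the ambient cube or product of cubes. This set is path connected.

For $p\in M$ there is an \emph{order arc} from $p$ to $M$, a continuous increasing path of subcontinua from $\{p\}$ to $M$. A continuum is \emph{Kelley} if, whenever $x_n\to x$ and $K$ is a subcontinuum containing $x$, there are subcontinua $K_n\ni x_n$ with $K_n\to K$. It is \emph{hereditarily indecomposable} if any two subcontinua that meet are nested. Such continua are Kelley.

An \emph{$\e$-map} is one whose fibres have diameter less than $\e$. If a map is an $\e$-map on a compact set $K$, then on some neighbourhood of $K$ any two points with sufficiently close images are within $\e$. A continuum is \emph{arc-like} if for every $\e$ it has an $\e$-map into $\R$, and \emph{circle-like} if for every $\e$ it has an $\e$-map onto $\T=\R/\Z$. We do not count the circle as a solenoid.

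\subsection{Ample continua.}
For a subcontinuum $M$ of a product, let $M^\e$ be the component containing $M$ of the closed $\e$-neighbourhood of $M$ in the product. Note that $(M^\e)^\e\subset M^{2\e}$. Following \cite{PW}, $M$ is \emph{ample} if it lies in the interior of $M^\e$ for every $\e>0$.

The fupcon property holds if and only if every continuum with full projections is ample. In one direction take closures. In the other, given an open $U\supset M$, choose continua $M=M_0,M_1,\dots$ in $U$, each in the interior of the next, and take their union.

\subsection{Maps to the circle.}
We identify the torsion-free group $\Hc(X)$ with the homotopy classes of maps $\phi\colon X\to\T$. A map is \emph{essential} if it has no lift to $\R$. A lift on a closed set extends to a neighbourhood of that set.

We always extend $\phi$ over a neighbourhood of $X$ in the cube. The \emph{winding} of a path there is the net change in a lift of $\phi$ along it. If $\phi$ is essential, the windings of loops in $X(\zeta)$ form a group $N_\phi(\zeta)\Z$ with $N_\phi(\zeta)\geq1$. By covering space theory, $[\phi]$ is divisible by $n$ if and only if $n$ divides $N_\phi(\zeta)$ for all small $\zeta$.

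Suppose $X$ is circle-like. Then $\Hc(X)$ has rank at most one. If $X$ is not arc-like, then for small $\e$ every $\e$-map $X\to\T$ is essential. A proper closed subset $F$ of $X$ has $\e$-maps into $\R$ for all $\e$. Hence $\Hc(F)=0$, and proper subcontinua of $X$ are arc-like.

For any $\phi\colon X\to\T$ put
\[
X_\phi=\{(x,r)\in X\times\R\colon \phi(x)=r \bmod 1\},
\]
and call $r$ the \emph{height}. The integers act on $X_\phi$ by translation. The \emph{range} of a continuum in $X_\phi$ is its interval of heights, and its \emph{variation} is the length of that interval. The \emph{reach} of a point of $X_\phi$ is the union of all continua in $X_\phi$ containing it.

\begin{lemma}\label{unbounded}
If $\phi$ is essential on the continuum $X$, then every reach in $X_\phi$ is unbounded.
\end{lemma}

\begin{proof}
Suppose the reach of $p$ is bounded. For large $R$, the component of $p$ in the compact set $\{|r|\leq R\}$ misses $\{|r|=R\}$. So $p$ lies in a compact open subset $P$ of $X_\phi$. The image of $P$ in $X$ is clopen, hence is $X$. The greatest height of $P$ over $x$ is then a continuous lift of $\phi$.
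\end{proof}

\begin{defn}
An essential map $\phi$ on $X$ is \emph{one-sided} if some reach in $X_\phi$ is bounded above or bounded below. Let $X$ and $Y$ be circle-like and not arc-like, with essential maps $\phi$ and $\psi$. We say that $X$ is \emph{two-sided} if $\phi$ is not one-sided. We say that $X$ and $Y$ are \emph{coprime} if only finitely many integers divide both $[\phi]$ and $[\psi]$.
\end{defn}

These notions do not depend on the maps chosen. Indeed, if $\phi'$ is another essential map then $k\phi'-l\phi$ lifts to $\R$ for some non-zero integers $k,l$. So the divisors of $[\phi]$ and $[\phi']$ agree up to bounded factors, and the heights attained in corresponding reaches are proportional up to a bounded error. The circle and the solenoids are two-sided.

\subsection{Mountain climbing.}
We use the classical theorem \cite{W} in the following form. If $p,q\colon[0,1]\to[0,1]$ are piecewise linear and fix $0$ and $1$, then there are continuous $s,t\colon[0,1]\to[0,1]$ fixing $0$ and $1$ with $ps=qt$. It passes to continua in the usual way.

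\begin{lemma}\label{MC}
Let $u\colon A\to I$ and $v\colon B\to I$ be maps of continua onto a compact interval, and suppose $u(a)=v(b)$ is an end point of $I$. Then the subset $\{u=v\}$ of $A\times B$ contains a continuum through $(a,b)$ with full projections.
\end{lemma}

\begin{proof}
If $I$ is a point, take $A\times B$. Otherwise extend $u$ and $v$ to maps of the cubes into $I$. Choose a path $\alpha$ in $A(\zeta)$ which starts at $a$, passes within $\zeta$ of every point of $A$, and ends over the other end point of $I$. Choose $\beta$ in $B(\zeta)$ likewise. Approximate $u\alpha$ and $v\beta$ to within $\zeta$ by piecewise linear maps with the same end values, and let $s,t$ be given by the theorem. Any limit as $\zeta\to0$ of the images of $(\alpha s,\beta t)$ is as required.
\end{proof}

\section{Following a Subcontinuum}\label{follow}

Climbers who start part of the way up can become trapped, for instance when one is on a summit and the other in a valley. We begin by showing that this cannot happen if the ranges available to the two climbers grow in the same way.

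\subsection{Matched sequences.}

\begin{defn}
Let $\{a\}=A_0\subset\dots\subset A_n$ and $\{b\}=B_0\subset\dots\subset B_n$ be continua, with maps $u\colon A_n\to\R$ and $v\colon B_n\to\R$. The two sequences are \emph{$\eta$-matched} if for each $k\geq1$ the four intervals $u(A_{k-1})$, $u(A_k)$, $v(B_{k-1})$, $v(B_k)$ are pairwise within $\eta$.
\end{defn}

\begin{lemma}\label{matched}
For $\eta$-matched sequences, the subset $\{|u-v|\leq5\eta\}$ of $A_n\times B_n$ contains a continuum through $(a,b)$ with full projections.
\end{lemma}

\begin{proof}
Add to $v$ a constant of size at most $\eta$ so that $u(a)=v(b)$. The sequences are now $2\eta$-matched, and it suffices to work in the component $\Omega$ of $(a,b)$ in $\{|u-v|\leq4\eta\}$. Write $u(A_k)\cap v(B_k)=[l_k,m_k]$. These intervals increase with $k$ and contain $u(a)$.

Let $J$ be $[l_k,m_{k-1}]$ or $[l_k,m_k]$, and let $r_J\colon\R\to J$ be the nearest point retraction. Both $u(A_k)$ and $v(B_k)$ contain $J$ and extend at most $2\eta$ beyond it. So $|u-v|\leq4\eta$ at any point of $A_k\times B_k$ where $r_Ju=r_Jv$.

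We show by induction that $\Omega$ contains a point of $A_k\times B_k$ at which $u,v\geq m_k$. For $k=0$ take $(a,b)$. Given such a point for $k-1$, start from it and apply Lemma \ref{MC} to $r_Ju$ and $r_Jv$ on $A_k$ and $B_k$, with $J=[l_k,m_{k-1}]$. This gives a point of $\Omega\cap(A_k\times B_k)$ at which $u,v\leq l_k$. Starting from that point, apply the lemma again with $J=[l_k,m_k]$ to reach a point at which $u,v\geq m_k$. In either step, if $J$ is degenerate then $(a,b)$ itself is a point of the kind sought. The last application, for $k=n$, gives a continuum in $\Omega$ with full projections.
\end{proof}

For the rest of this section, $Y$ is a Kelley continuum whose proper subcontinua are arc-like.

\begin{lemma}\label{slide}
Let $f\colon L\to Y$ be a map from a continuum with $f(L)\neq Y$, let $a\in L$ and let $\e>0$. For every $y'$ close enough to $f(a)$ there is a continuum $C\subset L\times Y$ through $(a,y')$ which projects onto $L$ and satisfies $d(f(a_1),y_1)<\e$ for all $(a_1,y_1)\in C$.
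\end{lemma}

\begin{proof}
As $f(L)$ is arc-like, there are a map $v\colon Y\to\R$, a neighbourhood $N$ of $f(L)$ and an $\eta>0$ such that points of $N$ whose values are within $5\eta$ are at distance less than $\e$. From an order arc choose $\{a\}=A_0\subset\dots\subset A_n=L$ with consecutive intervals $vf(A_k)$ within $\eta/3$.

If $y'$ is close to $f(a)$, the Kelley property gives continua through $y'$ close to each $f(A_k)$. Taking successive unions, we obtain $\{y'\}=B_0\subset\dots\subset B_n\subset N$ with $v(B_k)$ within $\eta/3$ of $vf(A_k)$. Now apply Lemma \ref{matched} with $u=vf$.
\end{proof}

\subsection{Reduction to one coordinate.}

\begin{defn}
A continuum $M\subset W\times Z$ is \emph{horizontally ample} if for each $\e>0$ there is $\delta>0$ such that $(w',z)\in M^\e$ whenever $(w,z)\in M$ and $d(w,w')<\delta$.
\end{defn}

\begin{lemma}\label{good}
Let $M\subset W\times Y$ be compact and let $\delta>0$. There is a non-empty open $V\subset Y$ such that, if $y_1,y_2\in V$ and $(w_1,y_1)\in M$, then $(w_2,y_2)\in M$ for some $w_2$ with $d(w_1,w_2)<\delta$.
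\end{lemma}

\begin{proof}
Cover $W$ by finitely many closed sets $F_i$ of diameter less than $\delta$. The projections to $Y$ of the sets $M\cap(F_i\times Y)$ are closed, so their boundaries are nowhere dense. Take $V$ contained in, or disjoint from, each of these projections.
\end{proof}

\begin{prop}\label{reduce}
Let $W$ be a continuum and let $M\subset W\times Y$ be a continuum projecting onto $Y$. If $M$ is horizontally ample, and so is $M^\e$ for all small $\e$, then $M$ is ample.
\end{prop}

\begin{proof}
Fix a small $\e$, take $\delta$ from the horizontal ampleness of $M$, and take $V$ from Lemma \ref{good}. Let $(w,y)\in M$. Follow an order arc from $(w,y)$ to $M$, stopping just before its projection first equals $Y$. This gives a continuum $L\subset M$ with proper projection which contains $(w,y)$ and a point $(w_1,y_1)$ with $y_1\in V$.

Apply Lemma \ref{slide} to the projection $L\to Y$. For $y'$ close to $y$ we obtain a continuum in $W\times Y$, within $\e$ of $M$, joining $(w,y')$ to a point $(w_1,y_2)$ with $y_2\in V$. By the choice of $V$ and $\delta$, the latter point is in $M^\e$. Hence $(w,y')\in M^\e$ for all $y'$ close to $y$. Since $M^\e$ is horizontally ample, $M^{2\e}$ is a neighbourhood of $(w,y)$.
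\end{proof}

\subsection{Inessential projections.}
In the next proof a coincidence point does the work that a fixed point does for homogeneous factors in \cite{IMV}.

\begin{prop}\label{inessential}
Let $W$ be an arc-like or circle-like Kelley continuum and $Z$ any continuum. Let $M\subset W\times Z$ be a continuum whose projection to $W$ is onto and induces zero on $\Hc$. Then $M$ is horizontally ample.
\end{prop}

\begin{proof}
Fix $\e$. Take an $\e$-map $\phi\colon W\to\T$, essential if $W$ is not arc-like, and $\eta>0$ such that points whose images are within $5\eta$ are within $\e$. The projection lifts to a map $f\colon M\to W_\phi$. Suppose $q_n=(w_n,z_n)\in M$ and $d(w_n,w'_n)\to0$. It suffices to show that $(w'_n,z_n)\in M^\e$ for infinitely many $n$.

Pass to a subsequence along which order arcs from $q_n$ to $M$ converge to an order arc from a point $q$ to $M$. Let $L$ be the first member of the limit that projects onto $W$, and put $F=f(L)$. The translates of $F$ cover $W_\phi$, so $F$ has interior by Baire's theorem. Choose earlier members $\{q\}=L_0\subsetneq\dots\subsetneq L_m$ so that $f(L_m)$ meets the interior of $F$ and consecutive terms of $f(L_0),\dots,f(L_m),F$ have ranges within $\eta/3$.

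For large $n$, the $n$th order arc has members $\{q_n\}=A_0\subset\dots\subset A_m$ as close as we like to the $L_k$. The projection of $L_m$ to $W$ is a proper subcontinuum, so $f(L_m)$ lies in the graph of a lift of $\phi$ defined near that subcontinuum. The Kelley property therefore gives continua $B_0\subset\dots\subset B_m$ in $W_\phi$ as close as we like to the $f(L_k)$, with $B_0$ a point over $w'_n$. Both $B_m$ and $f(A_m)$ then meet $F$. Put
\[
A_{m+1}=A_m,\qquad B=B_{m+1}=B_m\cup F\cup f(A_m).
\]
The two sequences are $\eta$-matched for the height functions. Let $C\subset A_m\times B$ be given by Lemma \ref{matched}. For $(a,b)\in C$, the images in $W$ of $a$ and $b$ are within $\e$.

We claim that these images coincide at some point of $C$. Let $\phi'\colon W\to\T$ be an $\e'$-map. Since $\Hc(W)$ has rank at most one, the pullback of $\phi'$ to $B$ has a real lift $u$. As $C$ projects onto $B$, the function $u(b)-u(f(a))$ takes both non-negative and non-positive values on $C$, and so vanishes somewhere. At such a point the two images are within $\e'$. Letting $\e'\to0$ proves the claim.

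Send $(a,b)\in C$ to the point with the $W$-coordinate of $b$ and the $Z$-coordinate of $a$. The image is a continuum within $\e$ of $M$ which contains $(w'_n,z_n)$ and meets $M$.
\end{proof}

\begin{theorem}\label{arclike}
Let $W_1,\dots,W_n$ be arc-like Kelley continua, and let $Y$ be a Kelley continuum whose proper subcontinua are arc-like. Then $W_1\times\dots\times W_n\times Y$ has the fupcon property.
\end{theorem}

\begin{proof}
Let $M$ have full projections. Change the first $n$ coordinates one at a time, applying Proposition \ref{inessential} in turn to $M$, $M^\e$, $(M^\e)^\e$, and so on. This shows that every such $M$ is horizontally ample in $(W_1\times\dots\times W_n)\times Y$. Now apply Proposition \ref{reduce}.
\end{proof}

\section{Three Obstructions}\label{obstruct}

The first obstruction is due to Illanes \cite{I}. We include the short proof.

\begin{prop}\label{kelley}
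If $X\times Y$ has the fupcon property, then $X$ and $Y$ are Kelley.
\end{prop}

\begin{proof}
Let $K\subset X$ be a continuum and $x,z\in K$. Take $y_0,y_1\in Y$ and $0<\e<d(y_0,y_1)/4$, and put
\[
M=(K\times\{y_0\})\cup(\{z\}\times Y)\cup(X\times\{y_1\}).
\]
For $x'$ close to $x$ we have $(x',y_0)\in M^\e$. Take a subcontinuum of $M^\e$ through this point on which the greatest distance of the second coordinate from $y_0$ is $2\e$. Its projection to $X$ contains $x'$, lies within $\e$ of $K$, and comes within $\e$ of $z$. The union of these projections, as $z$ runs over a finite $\e$-dense subset of $K$, is a continuum through $x'$ within $2\e$ of $K$.
\end{proof}

The other two obstructions come from the following continua.

\begin{lemma}\label{fibre}
Let $\phi\colon X\to\T$ and $\psi\colon Y\to\T$ be essential on subcontinua $X_0$ and $Y_0$. Then $\{(x,y)\colon\phi(x)=\psi(y)\}$ contains a continuum $M$ with full projections which meets $X_0\times Y_0$ and on which $(x,y)\mapsto\phi(x)$ is essential.
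\end{lemma}

\begin{proof}
Let $\omega$ be a loop of positive winding in $X_0(\zeta)$. Let $\tau$ be a loop in $X(\zeta)$ with the same base point which passes within $\zeta$ of every point of $X$. A lift of $\phi$ along $\cdots\omega\omega\tau\omega\omega\cdots$ runs from $-\infty$ to $\infty$. For large $R$, the portion $\alpha$ from its last visit to $-R$ to its first visit to $R$ contains $\tau$ and starts in $X_0(\zeta)$. Construct $\beta$ in $Y(\zeta)$ in the same way, with the same $R\geq1/\zeta$.

Lemma \ref{MC}, applied to the two lifts, gives a continuum $C_\zeta\subset[0,1]^2$ through $(0,0)$. Let $M$ be a limit of the sets $(\alpha\times\beta)(C_\zeta)$ as $\zeta\to0$. Only the last assertion needs comment. A lift of $\phi(x)$ on $M$ would extend to a bounded lift near $M$. On $C_\zeta$ this would differ by a constant from a function with image $[-R,R]$, which is impossible for small $\zeta$.
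\end{proof}

For such an $M$ and small $\e$ there is a continuous function $e$ on $M^\e$ with
\begin{equation}\label{error}
\phi(x)-\psi(y)=e(x,y)\bmod1,\qquad |e|<1/4.
\end{equation}

\begin{prop}\label{coprime}
Let $X$ and $Y$ be circle-like and not arc-like. If $X\times Y$ has the fupcon property, then $X$ and $Y$ are coprime.
\end{prop}

\begin{proof}
Take essential maps $\phi,\psi$, and take $M$ and $\e$ as above. As $M$ is ample, $M^\e$ contains a set $\overline U\times\{y\}$ with $U$ open and non-empty. Let $g$ be a lift of $\phi$ on the proper closed set $X\setminus U$.

Suppose $n$ divides both classes, so that $\phi=n\phi_n$ and $\psi=n\psi_n$ for some maps $\phi_n,\psi_n$. The map $\phi_n-\psi_n-e/n$ takes finitely many values on $M^\e$, so it is constant. Thus $\phi_n$ is within $1/n$ of a constant on $\overline U$. Similarly $\phi_n-g/n$ is constant on each component of $X\setminus U$, and each such component meets $\overline U$. Hence $\phi_n$ is within $(1+2\max|g|)/n$ of a constant on all of $X$. Since $\phi_n$ is essential, this bounds $n$.
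\end{proof}

\begin{prop}\label{onesided}
If the continua $X$ and $Y$ both carry one-sided essential maps to $\T$, then $X\times Y$ does not have the fupcon property.
\end{prop}

\begin{proof}
After changing the signs of the maps $\phi$ and $\psi$ if necessary, there is a reach $\Lambda\subset X_\phi$ bounded below and a reach $\Lambda'\subset Y_\psi$ bounded above. Let $X_0$ and $Y_0$ be the closures of their projections. As $\Lambda$ is connected and, by Lemma \ref{unbounded}, unbounded, $\phi$ is essential on $X_0$. Likewise $\psi$ is essential on $Y_0$. Take $M$ from Lemma \ref{fibre} and $\e$ as in \eqref{error}.

If $M$ were ample, $M^\e$ would contain a point $(x,y)$ with $x$ in the projection of $\Lambda$ and $y$ in that of $\Lambda'$. Consider the cover of $M^\e$ defined by $\phi(x)$, and the reach of a point over $(x,y)$. It maps into a translate of $\Lambda$, preserving heights. By \eqref{error} it also maps into a translate of $\Lambda'$, changing heights by less than $1/4$. So it is bounded both below and above, contrary to Lemma \ref{unbounded}.
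\end{proof}

\section{A Complete Criterion}\label{criterion}

It remains to treat continua for which both projections are essential. Here we must follow paths that wind arbitrarily far. The Kelley property controls only a bounded initial stage of such a path, after which two-sidedness takes over.

\subsection{Following long paths.}

\begin{lemma}\label{long}
Let $W$ be a two-sided circle-like Kelley continuum and let $\e>0$. There are $\delta\in(0,\e)$ and a map $\phi\colon W(\delta)\to\T$, essential on $W$, such that for each $\zeta\in(0,\delta)$ there is an $R$ with the following property.

Let $\alpha\colon[0,1]\to W(\delta)$ have end points in $W$, and suppose that a lift of $\phi\alpha$ varies by at least $R$. Suppose also that some path in $W(\zeta)$ has the same end points and the same winding as $\alpha$. Then
\[
\{(t,x)\in[0,1]\times W(\zeta)\colon d(\alpha(t),x)<\e\}
\]
contains a continuum joining $(0,\alpha(0))$ to $(1,\alpha(1))$.
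\end{lemma}

\begin{proof}
Take an essential $\e$-map $\phi$ on $W$. Choose $\rho<\e$ and $\eta<1$ so that $\phi$ extends over $W(\rho)$ and points there whose images are within $65\eta$ are at distance less than $\e$. We first find $c>0$ with two properties.
\begin{enumerate}
\item[(a)] No continuum in $W_\phi$ of variation at most $c$ projects onto $W$.
\item[(b)] Given a point of $W_\phi$ of height $r$ and given $r'>r$, there is a continuum through the point which attains height $r'$ and has range inside $[r-c-\eta,r']$. The symmetric statement holds for $r'<r$.
\end{enumerate}
By stopping along an order arc, it is enough in (b) to climb arbitrarily high without going below $r-c-\eta$.

Suppose first that no continuum in $W_\phi$ projects onto $W$. Then (a) is vacuous, and every continuum in $W_\phi$ is the graph of a lift over a proper subcontinuum. By two-sidedness, each point lies in a continuum extending more than $1$ above and below it. By the Kelley property and the compactness of $W$, these continua can be chosen with variation at most some $c$. Iterating gives (b).

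Otherwise let $c_0\geq1$ be the infimum of the variations of the continua that project onto $W$, and put $c=c_0-\eta/2$. Then (a) holds. Choose such a continuum $F$ of variation less than $c+\eta$. Since $\phi$ is essential, $F$ is not a graph, so it meets its translate $F+k$ for some $k\geq1$. Every point lies in a translate $F'$ of $F$, and the continua $F'\cup(F'+k)\cup\dots\cup(F'+jk)$ and their downward analogues give (b).

Next, there is $\delta<\rho$ with the following property.
\begin{enumerate}
\item[(c)] If a continuum $A\subset W(\delta)_\phi$ of variation at most $c$ contains a point $p\in W_\phi$, then $p$ lies in a continuum in $W_\phi$ whose range is within $\eta$ of that of $A$.
\end{enumerate}
If not, translates of a sequence of counterexamples with $\delta\to0$ have a limit $p\in A\subset W_\phi$. By (a), $A$ is the graph of a lift over a proper subcontinuum. The lift extends to a neighbourhood, and the Kelley property gives a contradiction.

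Now fix $\zeta$. By compactness there is $R_0$ such that any two points of $W_\phi$ of equal height in the same component of $W(\zeta)_\phi$ are joined there by a path of variation at most $R_0$. Take $R>c+2R_0+10\eta$.

Let $\tilde\alpha$ be a lift of $\alpha$ to $W(\delta)_\phi$, with range $I$. Choose $0=t_0<\dots<t_n=1$ so that the height varies by at most $\eta$ on each piece. We construct continua $\{\tilde\alpha(0)\}=B_0\subset\dots\subset B_n$ in $W_\phi$, with the range of $B_k$ within $5\eta$ of that of $\tilde\alpha[0,t_k]$. As long as the latter has variation at most $c$, use (c) and take unions. The last continuum so obtained has variation at least $c-3\eta$. For later $k$, use (b) to attach continua climbing from its highest point and descending from its lowest point as far as needed. These overshoot its opposite end by at most $4\eta$.

Connected open subsets of $W(\zeta)_\phi$ are path connected. So there is a path in $W(\zeta)_\phi$ from $\tilde\alpha(0)$ which, for $k=1,\dots,n$ in turn, visits a highest and a lowest point of $B_k$ while keeping its height within $\eta$ of the range of $B_k$. Let it finish at a point of $B_n$ whose height is the midpoint of $I$. Make the same construction from $\tilde\alpha(1)$, using the reverse of $\tilde\alpha$.

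By the hypothesis on windings, the two finishing points lie in the same component of $W(\zeta)_\phi$. They are therefore joined by a path with range inside $I$. Concatenating, we obtain a path $\beta$ in $W(\zeta)_\phi$ from $\tilde\alpha(0)$ to $\tilde\alpha(1)$.

For the heights along $\tilde\alpha$ and $\beta$, we now have $13\eta$-matched sequences of initial segments growing from $\{0\}$ to $[0,1]$, and also of final segments growing from $\{1\}$ to $[0,1]$. Lemma \ref{matched} gives continua in $[0,1]^2$ through $(0,0)$ and through $(1,1)$ on which the heights of $\tilde\alpha(t)$ and $\beta(s)$ differ by at most $65\eta$. Each joins both pairs of opposite sides of the square, so they meet. Send $(t,s)$ in their union to $(t,x)$, where $x\in W(\zeta)$ lies under $\beta(s)$. The image is the required continuum.
\end{proof}

\subsection{Essential projections.}
As in \cite{BIM}, coprimality is used to solve a congruence between winding numbers.

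\begin{prop}\label{essential}
Let $W$ and $Y$ be coprime circle-like continua, with $W$ Kelley and two-sided. Let $M\subset W\times Y$ be a continuum with full projections, both of which are non-zero on $\Hc$. Then $M$ is horizontally ample.
\end{prop}

\begin{proof}
Given $\e$, take $\delta$ and $\phi$ from Lemma \ref{long}. For $\zeta>0$ let $\Omega_\zeta$ be the component containing $M$ of the open set $\{(a,b)\in M(\delta)\colon b\in Y(\zeta)\}$. Let $G_\zeta\subset\Z$ be the group of $\phi$-windings of the first coordinates of loops in $\Omega_\zeta$. Our first task is to find an element of $G_\zeta$ whose divisors we can control.

Take $V$ from Lemma \ref{good} for $\delta/2$. Choose $y_0\in V$ and $\delta'<\delta/4$ so that $V$ contains every point of $Y$ within $3\delta'$ of $y_0$. Choose an essential $\delta'$-map $\psi$ on $Y$, and $\rho<\delta'$ and $\eta>0$ such that points of $Y(\rho)$ whose images are within $\eta$ are within $\delta'$. Both $\phi$ and $\psi$ are essential on $M$, and a group is not the union of two proper subgroups. So there is a loop $(\gamma_1,\gamma_2)$ in $M(\rho)$ whose $\phi$-winding $D$ and $\psi$-winding $E$ are both non-zero.

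We claim that $DN\in G_\zeta$ for all $\zeta<\rho$, where $N=N_\psi(\zeta)$. Let $\omega$ be a loop in $Y(\zeta)$ of winding $N$. Parametrise the iterated loops $\gamma_2^N$ and $\omega^E$ by $\R$ with period $1$, and let $p$ and $q$ be lifts of $\psi$ along them. Each changes by $NE$ over a period. So $p(s)-q(t)$ is defined on the cylinder $\R^2/\Z(1,1)$ and tends to infinity with opposite signs at its two ends. A regular level near $0$ of a smooth approximation therefore contains an essential simple closed curve on which $|p-q|<\eta$. Along this curve, $(\gamma_1^N(s),\omega^E(t))$ is a loop of $\phi$-winding $DN$. It lies within $2\delta'$ of $M$, and its second coordinate lies in $Y(\zeta)$.

To see that this loop lies in $\Omega_\zeta$, take a point $(a,b)$ on it with $\psi(b)=\psi(y_0)$. Then $d(b,y_0)<\delta'$. There are $(w_1,y_1)\in M$ within $2\delta'$ of $(a,b)$ and $y_2\in Y$ within $\zeta$ of $b$, and both $y_1$ and $y_2$ lie in $V$. Hence $(w_2,y_2)\in M$ for some $w_2$ with $d(a,w_2)<\delta$. The straight segment from $(a,b)$ to $(w_2,y_2)$ joins the loop to $M$, which proves the claim.

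By coprimality, the integers $g_\zeta=\gcd(DN_\psi(\zeta),N_\phi(\zeta))$ are bounded. Each of them divides $[\phi]$, so there is $\delta_1<\delta$ such that they all divide $N_\phi(\delta_1)$. Thus
\begin{equation}\label{congruence}
N_\phi(\delta_1)\Z\subset G_\zeta+N_\phi(\zeta)\Z\qquad\text{for all }\zeta<\rho.
\end{equation}

Let $(w,y)\in M$, let $d(w,w')<\delta_1$ and let $\zeta<\min(\delta_1,\rho)$. Let $\sigma$ be the straight segment from $w'$ to $w$, and let $\kappa$ be a path in $W(\zeta)$ with the same end points. Both lie in $W(\delta_1)$, so their windings differ by an element of $N_\phi(\delta_1)\Z$. By \eqref{congruence}, we can make the windings equal by appending a loop in $W(\zeta)$ to $\kappa$ and a loop in $\Omega_\zeta$ to $\sigma\times\{y\}$. This gives a path $(\alpha,\lambda)$ in $\Omega_\zeta$ from $(w',y)$ to $(w,y)$. Appending a loop of large winding and then its inverse, we may assume that a lift of $\phi\alpha$ varies by at least $R$.

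Apply Lemma \ref{long} to $\alpha$, and map the resulting continuum by $(t,x)\mapsto(x,\lambda(t))$. We obtain a continuum in $W(\zeta)\times Y(\zeta)$, within $2\e$ of $M$, joining $(w',y)$ to $(w,y)$. A limit as $\zeta\to0$ shows that $(w',y)\in M^{2\e}$.
\end{proof}

\begin{theorem}\label{main}
Let each of $X$ and $Y$ be an arc-like or circle-like continuum. Then $X\times Y$ has the fupcon property if and only if $X$ and $Y$ are Kelley and one of the following holds:
\begin{enumerate}
\item at least one of them is arc-like;
\item neither is arc-like, they are coprime, and at least one of them is two-sided.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Propositions \ref{kelley}, \ref{coprime} and \ref{onesided}. Conversely, assume the conditions and let $M$ have full projections. Either factor can play the part of $Y$ in Proposition \ref{reduce}.

Suppose one projection of $M$ is zero on $\Hc$, as is always so in case (1). Lifts extend to neighbourhoods and $\Hc$ of the factor has rank at most one, so the same holds for $M^\e$ when $\e$ is small. Then $M$ is ample by Propositions \ref{inessential} and \ref{reduce}.

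Otherwise we are in case (2), and both projections are non-zero on $\Hc$ for $M$ and for every $M^\e$. Take $W$ to be a two-sided factor. Then $M$ is ample by Propositions \ref{essential} and \ref{reduce}.
\end{proof}

\section{Applications}\label{applications}

\subsection{The pseudo-circle.}
Composants of the cover that run off in only one direction are familiar from the study of the pseudo-circle, see \cite{KR}. The same behaviour occurs in every hereditarily indecomposable continuum. We use the fact that a map of a continuum onto a hereditarily indecomposable continuum is injective on $\Hc$. Indeed, such a map is confluent \cite{C}, and confluent surjections are injective on $\Hc$ \cite{L}.

\begin{lemma}\label{HI}
Every essential map $\phi$ from a hereditarily indecomposable continuum $X$ to $\T$ is one-sided.
\end{lemma}

\begin{proof}
Since lifts extend to neighbourhoods, there is a minimal subcontinuum $X_0$ on which $\phi$ is essential. Take proper subcontinua $K_n$ of $X_0$ converging to $X_0$, and let $x_n\in K_n$ minimise a lift of $\phi$ on $K_n$. We may assume $x_n\to x$.

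Let $B\subset X_\phi$ be a continuum through a point $(x,r)$, and let $K$ be its projection. As $\phi$ lifts on $B$, it is inessential on $K$. So $K$ does not contain $X_0$. Hence $K$ is a proper subcontinuum of $X_0$, and $B$ is the graph of a lift $g$, which we extend to a neighbourhood of $K$.

Choose continua $K'_n\ni x_n$ converging to $K$. For large $n$, $K'_n$ meets $K_n$ and does not contain it, so $K'_n\subset K_n$. Thus $x_n$ minimises $g$ on $K'_n$, and so $x$ minimises $g$ on $K$. The reach of $(x,r)$ is therefore bounded below by $r$.
\end{proof}

By Proposition \ref{onesided}, the fupcon property fails for any two hereditarily indecomposable continua with non-zero $\Hc$, whatever their dimension. Recall that the pseudo-arc is the only arc-like hereditarily indecomposable continuum, and that $\Psi$ is hereditarily indecomposable and circle-like but not arc-like.

\begin{cor}\label{pseudo}
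The product of $\Psi$ with an arc or with a pseudo-arc has the fupcon property, and $\Psi\times\Psi$ does not. More generally, a finite product of hereditarily indecomposable circle-like continua has the fupcon property if and only if at most one factor is not a pseudo-arc.
\end{cor}

\begin{proof}
The positive statements are cases of Theorem \ref{arclike}. The negative ones follow from Lemma \ref{HI} and Proposition \ref{onesided}, since a continuum that is not ample remains so when multiplied by the other factors.
\end{proof}

Since $\Hc(\Psi)=\Z$, Theorem \ref{main} also shows that the product of $\Psi$ with the circle or with any solenoid has the fupcon property.

\subsection{Minimal sets of flows.}
Let $Y$ be a one-dimensional continuum, other than the circle, carrying a minimal flow. Examples are solenoids, Denjoy continua and the hulls of repetitive aperiodic tilings of the line of finite local complexity. By \cite{AM}, $Y$ is homeomorphic to the suspension of a minimal homeomorphism $T$ of a Cantor set $B_0$. We write $t.y$ for the suspension flow. The proper subcontinua of $Y$ are points and arcs of orbits, so $Y$ is Kelley and Section \ref{follow} applies.

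The counting argument below is modelled on the use of magic words to define the degree of a finite-to-one code \cite[\S9.1]{LM}.

\begin{theorem}\label{flows}
Let $\Sigma$ be a solenoid and $Y$ a one-dimensional continuum carrying a minimal flow. Then $\Sigma\times Y$ has the fupcon property if and only if no solenoid is both a quotient group of $\Sigma$ and a continuous image of $Y$.
\end{theorem}

\begin{proof}
If $Y$ is a circle, this follows from Theorem \ref{main}, so assume it is not.

Suppose $\rho\colon\Sigma\to\Sigma'$ is a quotient homomorphism onto a solenoid and $S\colon Y\to\Sigma'$ is onto. The projection of $\{\rho(w)=S(y)\}$ to $Y$ is open, so any component $M$ of this set maps onto $Y$. The projection of $M$ to $\Sigma$ maps onto $\Sigma'$. It is therefore not an arc or a point, and so equals $\Sigma$. If $M$ were ample, the open map $\rho(w)-S(y)$ would take the sets $M^\e$ to arbitrarily small continua with interior in $\Sigma'$. There are none.

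For the converse, suppose the fupcon property fails. By Proposition \ref{reduce}, some continuum $M$ with full projections is not horizontally ample. Fix an $\e$ for which the condition fails. Take a character $\chi\colon\Sigma\to\T$ which is an $\e$-map onto $\T$. Let $K$ be its kernel, and let $\iota\colon\R\to\Sigma$ be the homomorphism with $\chi\iota(t)=t\bmod1$. Let $\bar M$ be the image of $M$ in $\T\times Y$.

A square grid on $\T\times[0,1]$ and a clopen partition of $B_0$ divide $\T\times Y$ into closed boxes $Q\times P$. Let $E$ be the union of the boxes that meet $\bar M$, a neighbourhood of $\bar M$. Make the boxes so small that the preimage of $E$ lies within $\e$ of $M$. For each square $Q$, the set of $y\in B_0$ such that $Q\times\{y\}$ meets $\bar M$ is closed. As in Lemma \ref{good}, we may arrange that one cell $P_0$ of the partition is contained in, or disjoint from, each of these sets.

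Let $Z$ be the component containing $M$ of the preimage of $E$, and put $H=\{k\in K\colon Z+k=Z\}$. For small $r$ we have
\[
M+H+\iota(-r,r)\subset Z\subset M^\e.
\]
By the choice of $\e$, the closed subgroup $H$ is not open in $K$. Hence $\Sigma'=\Sigma/H$ is a solenoid. Let $E_0$ be the image of $Z$ in $E$. The formula $s(\chi(w),y)=w+H$, for $(w,y)\in Z$, defines a continuous map $s\colon E_0\to\Sigma'$ with $s(\bar M)=\Sigma'$. Keep the name $\iota$ for the induced map into $\Sigma'$. A path in $E$ starting in $E_0$ lifts to $Z$. So it stays in $E_0$, and if its first coordinate has winding $c$ then $s$ changes along it by $\iota(c)$. We use $s$ to map $Y$ onto $\Sigma'$.

For $y\in B_0$, the boxes of $E$ over the orbit segment $[0,n].y$ form a union of squares $E(y,n)\subset\T\times[0,n]$. It depends only on the cells containing $y,\dots,T^{n-1}y$. Call a component of it a \emph{crossing} if it meets both boundary circles.

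An order arc shows that each point of $\bar M$ lies in subcontinua of $\bar M$ projecting onto arbitrarily long orbit arcs. So by minimality every $E(y,n)$ has a crossing. A crossing over a segment contains a crossing over each subsegment. Thus lengthening a segment never increases the number of crossings.

Let $d\geq1$ be the least number that occurs. It is attained by some $E(y_0,n)$ with $y_0\in P_0$. Let $D_1,\dots,D_d$ be the crossings of this set, and pick points $(\theta_i,0)\in D_i$. Let $B\subset P_0$ be a clopen neighbourhood of $y_0$ on which $E(y,n)$ is constant. By the choice of $P_0$, each $(\theta_i,y)$ with $y\in B$ lies in $E_0$.

Let $F\colon B\to B$ be the first return map, with return time $\ell=\ell(y)$. Each crossing of $E(y,\ell+n)$ contains some $D_i$ and some $D_j+(0,\ell)$. There are at least $d$ crossings, so there are exactly $d$, and each contains exactly one set of each kind. We thus obtain a permutation $\pi$ and paths in $E(y,\ell+n)$ from $(\theta_i,0)$ to $(\theta_{\pi(i)},\ell)$. Choose these paths to be locally constant in $y$, and let $c(y)$ be the sum of their windings. Put
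\[
S(y)=\sum_{i=1}^ds(\theta_i,y),\qquad\text{so that}\qquad S(Fy)=S(y)+\iota(c(y)).
\]
Linear interpolation along orbits extends $S$ to a continuous map $Y\to\Sigma'$. We claim that it is onto.

If not, its image is an arc or a point, so the sums of $c$ along an $F$-orbit are bounded. Concatenate the chosen paths along the forward orbit of a point $y\in B$ to obtain $d$ paths in $\T\times[0,\infty)$. They are pairwise disjoint, because the count above applies equally to the $m$th return time $t_m$.

Disjoint paths across a cylinder have windings that differ by at most $1$. Moreover, each of our paths first reaches level $t_m$ within boundedly many steps of its $m$th return. So the windings of the $d$ paths up to the $m$th return differ by a bounded amount. Their sum is bounded, and hence so is each of them. By minimality of $F$ and continuity of $s$, all the points $s(\theta_i,y')$ with $y'\in B$ lie in a union of $d$ compact arcs.

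Finally, each point of $\bar M$ lies in a subcontinuum over a long orbit arc, and so is joined by a path in $E$ to one of the points $(\theta_i,y')$. Thus $s(\bar M)=\Sigma'$ is covered by $d$ cosets of the meagre subgroup $\iota(\R)$. This contradiction shows that $S$ is onto.
\end{proof}

A map of a continuum onto a solenoid is injective on $\Hc$. So if $\Hc(Y)$ is finitely generated, as for the suspension of a Sturmian shift, then $\Sigma\times Y$ has the fupcon property for every solenoid $\Sigma$. On the other hand, the Thue--Morse tiling space maps onto the dyadic solenoid, so the product of these two spaces does not have the property.

\section{Concluding remarks}

For two circle-like factors, the fupcon property is governed by three conditions of different kinds: continuity in the family of subcontinua, divisibility in cohomology, and the large-scale behaviour of subcontinua in the cover. The circle and the pseudo-circle agree in the first two respects, and it is the third that separates them.

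Two extensions are not settled here. It is natural to ask whether a product of three or more circle-like Kelley continua has the property exactly when each pair of its factors does. Also, Theorem \ref{flows} uses the group structure of one factor, so question (Q6) of \cite{BIM} remains open for two aperiodic minimal sets neither of which is a solenoid, and for more general matchbox manifolds.

\end{document}
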